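# Black Hole Orbits in Maximal Supergravity: the Exact First-Order Self-Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light half-BPS black hole orbiting a heavy one in $\mathcal N=8$ supergravity follows a closed Kepler ellipse. We compute the first correction in the mass ratio, to all orders in Newton's constant and velocity, for two arbitrary misalignment angles between the charges. The coupled supergravity perturbations, including the recoil of the heavy body, reduce to four derivatives of the Coulomb Green's function. The resulting formula gives the precession and decay rate of every bound orbit and needs no regularization. We extract the precession through third post-Newtonian order, and show that all higher orders are integer and at most linear in logarithms. We also obtain closed forms in two strong-field limits. The precession is retrograde for wide orbits and, when the two angles differ, prograde for tight ones.

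## 1 Introduction

Very few gravitational two-body problems can be solved beyond the probe limit. Caron-Huot and Zahraee [1] proposed a pair of half-BPS black holes in $\mathcal N=8$ supergravity as a candidate. They found that the orbits do not precess at first post-Newtonian (1PN) order, for any mass ratio and two charge misalignment angles. They also found no precession in the probe limit at any velocity, and conjectured that the spectrum keeps the degeneracies of hydrogen to all orders.

The model has since been studied order by order in $G_N$. For one misalignment angle, Parra-Martinez, Ruf and Zeng [2] computed the scattering angle at order $G_N^3$ and found that it departs from the Kepler form. The potential-region amplitude has been pushed to order $G_N^5$ [3], and conditions for the absence of precession were studied in [4, 5]. Jones, Paranjape and Skowronek [6] showed that quantum corrections lift the degeneracy at one loop, so the conjecture is false as stated. Beyond the probe limit, none of these results reaches the strong field.

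In this paper we show that the model is still solvable at first order in the mass ratio, the order of the self-force. Our main result is eq. (3.11), which gives the correction to the action of any bound orbit exactly in $G_N$. From it we derive:

- the form of the post-Newtonian series to all orders, eq. (3.17);
- the precession through 3PN order at any eccentricity, including the tail, eq. (4.7);
- the 2PN precession for any mass ratio, eq. (4.10);
- closed forms for deeply bound orbits, eq. (5.1), and for nearly supersymmetric pairs at any radius, eq. (5.3).

For equal angles, the 2PN term also follows from [2], and we use it as a check.

Several ingredients are known. We treat recoil as in the effective theory of extreme mass ratios [7]. Gravitons on a shock wave propagate essentially as scalars, and their propagator has been resummed [8–10]. The Coulomb Green's function is due to Hostler and Pratt [11]. In general relativity, the *static* potential was recently found exactly at first order in the mass ratio [12, 13]. We know of no earlier formula of the present kind for orbiting black holes.

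Section 2 describes the charges and the probe orbits, and section 3 derives the exact action. Sections 4 and 5 evaluate it in weak and strong fields, and section 6 concludes. Two appendices treat the static mode and the orbit integrals.

## 2 Setup

We work classically, with spinless point sources of masses $M=m_A$ and $m=m_B\ll M$. Absorption and finite-size effects are not included.

### 2.1 Black hole charges

We view the theory as type II supergravity on $T^6$. A state with momentum $q$ and winding $w$ on the torus is half-BPS when $q\cdot w=0$, and its mass is $|q\pm w|$. Its central charge has two $4\times4$ blocks, linear in $q-w$ and $q+w$ respectively.

We give the heavy black hole pure momentum along a circle $z$. For the light one, we let $q-w$ and $q+w$ make angles $\phi_1,\phi_2\in(0,\pi]$ with that circle. The relative phases of the central charges are then $\pm\phi_1,\pm\phi_2$. This is the two-angle case of [1], which covers all pairs with vanishing Dirac bracket. We write $d_i=1-\cos\phi_i$.

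Only the metric, two-form and dilaton are sourced. The heavy black hole is a pp-wave with constant dilaton:

$$
ds^2=-2\,dt\,dx^++H\,(dx^+)^2+dx^idx^i,\qquad H=1+\frac ar,\qquad a=4G_NM, \tag{2.1}
$$

where $x^+=t-z$. All fields depend only on $t$ and the three noncompact coordinates $\mathbf x$, so the scalar wave operator is

$$
\Box=\nabla^2-H\partial_t^2 .
$$

To control the origin we replace the source by a small ball of null dust of density $\varrho$, with $\nabla^2H=-16\pi G_N\varrho$. We shrink the ball to a point at the end.

### 2.2 Probe orbits

The light black hole has action $\int(p_\mu dx^\mu-\mathcal C\,d\lambda)$, with constraint

$$
\mathcal C=\tfrac12g^{\mu\nu}(p_\mu-\mathcal B_{\mu\rho}w^\rho)(p_\nu-\mathcal B_{\nu\sigma}w^\sigma)+\tfrac12g_{\mu\nu}w^\mu w^\nu=0 . \tag{2.2}
$$

We combine the perturbations of the metric and of the two-form $\mathcal B$ into one non-symmetric tensor $h_{\mu\nu}$. It couples to the probe through $\frac12\int h_{\mu\nu}T^{\mu\nu}$, where

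$$
T^{\mu\nu}=\int d\lambda\,k_1^\mu k_2^\nu\,\delta^4(x-x(\lambda)),\qquad k_{1,2}^\mu=p^\mu\mp w^\mu . \tag{2.3}
$$

This source is conserved on both indices. The vectors $k_1$ and $k_2$ are null and share the noncompact momentum $\mathbf p$. For a probe of energy $E$, their $+$ components are the constants $\epsilon_i=E-m\cos\phi_i$.

With a dot denoting $d/d\lambda$ and $\mathbf n=\mathbf x/r$, the equations of motion are

$$
\dot{\mathbf x}=\mathbf p,\qquad \dot{\mathbf p}=-\frac{\kappa\,\mathbf n}{r^2},\qquad \mathbf p^2=\frac{2\kappa}r-\beta^2,\qquad \dot t=E+\frac cr, \tag{2.4}
$$

where

$$
\kappa=\tfrac12a\,\epsilon_1\epsilon_2,\qquad c=\tfrac12a(\epsilon_1+\epsilon_2),\qquad \beta^2=m^2-E^2 . \tag{2.5}
$$

This is the Kepler problem found in [1]. Its principal action variable is $N=\kappa/\beta$ and its semi-major axis is $A=\kappa/\beta^2$. For angular momentum $L$, the eccentricity $e$ is given by $j\equiv\sqrt{1-e^2}=L/N$. In terms of the eccentric anomaly $u$,

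$$
\mathbf x=A(\cos u-e,\ j\sin u),\qquad d\lambda=\frac{r\,du}{\beta},\qquad \Omega t=u-\tilde e\sin u . \tag{2.6}
$$

Here $\Omega=\beta/B$, $\tilde e=EAe/B$ and $B=EA+c$. The period is $T_r=2\pi/\Omega$.

### 2.3 Self-force action and observables

Let $S(E,L)$ be the term of order $m^2$ in the on-shell action, accumulated over one period, with Feynman boundary conditions. It is quadratic in the source (2.3), evaluated on the unperturbed orbit.

By first-order perturbation theory, the total energy at fixed $N$ and $L$ is $M+E-S/T_r$; see [14] for this statement in self-force theory. The precession per orbit and the width of the level are therefore

$$
\Delta\phi=-\frac{\partial\,\mathrm{Re}\,S}{\partial L}\bigg|_E,\qquad \Gamma=\frac{2\,\mathrm{Im}\,S}{T_r}. \tag{2.7}
$$

## 3 Exact self-force action

### 3.1 Wave operator and null rotations

Define $\bar\Phi$ in terms of the dilaton $\Phi$ by $e^{-2\bar\Phi}=\sqrt{-g}\,e^{-2\Phi}$. Neither black hole couples directly to the dilaton in string frame. We choose the gauge $\nabla^\mu h_{(\mu\nu)}=-2\nabla_\nu\bar\Phi$, $\nabla^\mu h_{[\mu\nu]}=0$. The linearized equations are then

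$$
\mathcal Lh=16\pi G_N\,(T+\delta T_A+2\bar\Phi\,T_A),\qquad \Box\bar\Phi=4\pi G_N\varrho\,h^{++}. \tag{3.1}
$$

Here $T_A$ is the stress tensor of the dust, and $\mathcal L$ is the Lichnerowicz operator,

$$
\mathcal Lh_{\mu\nu}=-\nabla^\rho\nabla_\rho h_{\mu\nu}-2R_{\mu\rho\nu\sigma}h^{\rho\sigma}+R_\mu{}^\rho h_{\rho\nu}+R_\nu{}^\rho h_{\mu\rho}. \tag{3.2}
$$

We use the frame $\theta^+=dx^+$, $\theta^-=dt-\frac12H\,dx^+$, $\theta^i=dx^i$, in which $Y\cdot Y'=Y^iY'^i-Y^+Y'^--Y^-Y'^+$. The generators of null rotations act on a vector by

$$
(K_iY)^+=0,\qquad (K_iY)^j=\delta_{ij}Y^+,\qquad (K_iY)^-=Y^i . \tag{3.3}
$$

They satisfy $K_iK_j=\delta_{ij}\Pi$, where $\Pi$ moves the $+$ component to the $-$ slot, and triple products vanish. On a two-index tensor $K=K^{(1)}+K^{(2)}$. If the indices $+,i,-$ are given weights $1,0,-1$, then $K$ lowers the weight by one.

The spin connection of (2.1) is $-\frac12(K\cdot\nabla H)\,dx^+$, and the curvature is $R_{+i+j}=-\frac12\partial_i\partial_jH$. Inserting these in (3.2) gives

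$$
-\mathcal L=\Box+(K\cdot\nabla H)\,\partial_t-\tfrac12(K\cdot\nabla)^2H . \tag{3.4}
$$

The key observation is that these are the first terms of a Taylor series. Let $\tau=\partial_t^{-1}$, which is defined at nonzero frequency. Then

$$
e^{-\tau K\cdot\nabla}\,\Box\,e^{\tau K\cdot\nabla}=\nabla^2-H(\mathbf x-\tau K)\,\partial_t^2=-\mathcal L+\mathcal R . \tag{3.5}
$$

The series stops at fourth order. Its cubic and quartic terms contain $\nabla^2H$, so the remainder is supported on the heavy body:

$$
\mathcal R=16\pi G_N\Big[-\frac\tau2\,\partial_i\varrho\,\big(\Pi^{(1)}K^{(2)}_i+K^{(1)}_i\Pi^{(2)}\big)+\frac{\tau^2}4\,\nabla^2\varrho\;\Pi^{(1)}\Pi^{(2)}\Big]. \tag{3.6}
$$

We now show that $\mathcal R$ accounts exactly for the response of that body.

### 3.2 Response of the heavy black hole

Let $\bar h=16\pi G_N\mathcal L^{-1}T$ be the field sourced directly by the probe. We denote its components by $U=\bar h^{++}$, $V^i=\bar h^{(+i)}$ and $Z=\bar h^{(+-)}$.

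A dust element of mass $m_0$ has a null momentum $\pi_\mu$, whose component along $dx^+$ is fixed to $-m_0$. To first order, the mass shell gives $\pi_t=\frac12m_0U$ and $\pi^t=m_0(1+h^{(+-)})$. The geodesic equation gives $\pi_i=\frac12m_0\tau\partial_iU$, so the displacement $X^i$ obeys

$$
\partial_tX^i=V^i+\tfrac12\tau\partial_iU .
$$

The stress tensor is proportional to $\pi_\mu\pi_\nu/\pi^t$. Raising indices with the background metric, its variation is

$$
\begin{gathered}
\delta T_A^{+-}=-\tfrac12\varrho U,\qquad \delta T_A^{i-}=\varrho\,(\partial_tX^i-V^i),\\
\delta T_A^{--}=-\varrho\,\big(h^{(+-)}+\tfrac12HU\big)-\partial_i(\varrho X^i).
\end{gathered} \tag{3.7}
$$

These components have weight at most zero, so they do not affect $h^{++}$ or $h^{(+i)}$. They do affect $h^{(+-)}$: comparing the two equations in (3.1) gives $h^{(+-)}=Z+2\bar\Phi$. The extra term in $\delta T_A^{--}$ cancels $2\bar\Phi T_A^{--}=2\bar\Phi\varrho$. We may therefore drop $\bar\Phi$ and replace $h^{(+-)}$ by $Z$ in (3.7). No self-field of the heavy body remains.

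The on-shell action is $\frac14\int h\cdot T$. Since $\mathcal L$ is self-adjoint, this equals

$$
\begin{gathered}
S=\tfrac14\!\int\bar h\cdot T+S_{\rm resp},\\
S_{\rm resp}=\tfrac14\!\int\bar h\cdot\delta T_A=\int\varrho\,\Big[-\tfrac12(\partial_tX)^2+\tfrac12V^2-\tfrac12UZ-\tfrac18HU^2\Big].
\end{gathered} \tag{3.8}
$$

In the last step we used $\partial_iU=2\partial_t(\partial_tX^i-V^i)$ and integrated by parts.

We compare this with $\mathcal R$. Equation (3.3) gives $Y\cdot K_iY'=Y^iY'^+-Y^+Y'^i$ and $Y\cdot\Pi Y'=-Y^+Y'^+$. Also $\tau$ is anti-self-adjoint, and $\tau^2\nabla^2U=HU$ inside the dust. Hence

$$
\begin{aligned}
\frac1{64\pi G_N}\int\bar h\cdot\mathcal R\bar h
&=\int\Big[-\tfrac12\partial_i\varrho\;U\tau V^i+\tfrac1{16}\nabla^2\varrho\;U\tau^2U\Big]\\
&=\int\varrho\Big[\tfrac12\partial_iU\,\tau V^i+\tfrac12U\tau\partial_iV^i+\tfrac18\partial_iU\,\tau^2\partial_iU+\tfrac18HU^2\Big]\\
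&=S_{\rm resp}+\tfrac12\int\varrho\,U\tau C ,
\end{aligned} \tag{3.9}
$$

where $C=\partial_iV^i+\partial_t(Z+\frac12HU)=\nabla_\mu\bar h^{(\mu+)}$.

The form $\theta^+$ is covariantly constant, so $\mathcal L$ acts on the vector $\bar h^{(\mu+)}$ as the Hodge Laplacian, which commutes with the divergence. Thus $-\Box C=16\pi G_N\nabla_\mu T^{(\mu+)}=0$, and $C$ vanishes.

Finally, $\mathcal R$ lowers the weight by at least three, while the weights range only from $2$ to $-2$. It follows that $(\mathcal L-\mathcal R)^{-1}=\mathcal L^{-1}+\mathcal L^{-1}\mathcal R\mathcal L^{-1}$ exactly. With $G=-\Box^{-1}$, eqs. (3.5), (3.8) and (3.9) combine into

$$
S=4\pi G_N\int T\cdot e^{-\tau K\cdot\nabla}\,G\,e^{\tau K\cdot\nabla}\,T . \tag{3.10}
$$

The density no longer appears except through $G$, so we can now take the point limit.

### 3.3 Reduction to the Coulomb Green's function

Let primes refer to a second point on the orbit, and set $\delta\mathbf p=\mathbf p-\mathbf p'$ and $\mathbf D=\nabla+\nabla'$. The operator in (3.10) has kernel $e^{-\tau K\cdot\mathbf D}G(x,x')$, and it factorizes on the two indices of $T$.

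The null rotation shifts the transverse part of $k_i'$ by $-\epsilon_i\tau\mathbf D$, and leaves it null with the same $+$ component. Two null vectors with equal $+$ components have product $-\frac12(Y_\perp-Y'_\perp)^2$. Therefore

$$
k_i\cdot e^{-\tau K\cdot\mathbf D}k_i'=-\tfrac12(\delta\mathbf p+\epsilon_i\tau\mathbf D)^2 .
$$

Passing to the harmonics $\omega_n=n\Omega$, on which $\tau=i/\omega_n$, we obtain our main result:

$$
\boxed{
\begin{gathered}
S=\frac{\pi G_N}{T_r}\sum_{n\in\mathbb Z}\oint d\lambda\oint d\lambda'\;e^{-i\omega_n(t-t')}\;\mathbf Q_1^2\,\mathbf Q_2^2\;G_{|\omega_n|}(\mathbf x,\mathbf x'),\\
\mathbf Q_i=\mathbf p-\mathbf p'+\frac{i\epsilon_i}{\omega_n}(\nabla+\nabla').
\end{gathered}} \tag{3.11}
$$

The derivatives act only on $G$. The term $n=0$ is specified below eq. (3.15).

The function $G_\omega$ obeys $[\nabla^2+\omega^2(1+a/r)]G_\omega=-\delta^3$, which is the Coulomb problem. Define

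$$
R=|\mathbf x-\mathbf x'|,\qquad s=r+r',\qquad \rho_\pm=\tfrac12(s\pm R),\qquad P=\rho_+\rho_-,\qquad \eta=\tfrac12a\omega .
$$

The outgoing solution for $\omega>0$ is [11]

$$
\begin{gathered}
G_\omega=\frac{(\partial_{\rho_-}-\partial_{\rho_+})\,g}{4\pi R},\qquad g=f_\infty(\rho_+)f_0(\rho_-),\\
f_\infty=\Gamma(1-i\eta)\,W_{i\eta,\frac12}(-2i\omega\rho),\qquad f_0=\frac{M_{i\eta,\frac12}(-2i\omega\rho)}{-2i\omega}.
\end{gathered} \tag{3.12}
$$

Both Whittaker functions solve $\partial_\rho^2f+\omega^2(1+a/\rho)f=0$.

The derivatives in (3.11) are easy to take, because $\mathbf DR=0$ and $\mathbf Ds=\mathbf n+\mathbf n'$. The radial equation gives $\partial_sG=-a\omega^2g/(8\pi P)$. Using $(\mathbf n+\mathbf n')^2=4P/(rr')$ and $\partial_sP=s/2$, we find

$$
\tau^2D_iD_jG=\frac a{4\pi}\mathcal W_{ij},\qquad \mathcal W_{ij}=D_i\frac{(n_j+n_j')\,g}{2P},\qquad \mathcal W\equiv\mathcal W_{ii}=\frac{2\,\partial_sg}{rr'} . \tag{3.13}
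$$

The kernel $\mathcal K=\pi G_N\mathbf Q_1^2\mathbf Q_2^2G$ then becomes

$$
\begin{aligned}
\mathcal K={}&\frac1{4M}(c\,\delta\mathbf p+\kappa\tau\mathbf D)^2\mathcal W+G_N\kappa\,\big(2\delta p^i\delta p^j\mathcal W_{ij}-\delta\mathbf p^2\mathcal W\big)\\
&+\frac{G_Nc}2\,\delta\mathbf p^2\;\delta\mathbf p\cdot(\mathbf n+\mathbf n')\frac{\partial_tg}P+\pi G_N(\delta\mathbf p^2)^2G .
\end{aligned} \tag{3.14}
$$

Only the first term has poles at $\omega=0$. They come from $\mathcal W\to1/(rr')$ and are

$$
\mathcal K_{\rm pole}=\frac1{2M}\Big[\tau^2\dot{\mathbf p}\cdot\dot{\mathbf p}'+c\tau\Big(\frac{\mathbf p\cdot\dot{\mathbf p}'}r-\frac{\mathbf p'\cdot\dot{\mathbf p}}{r'}\Big)+c\kappa\tau\Big(\frac1{r'}\frac{d}{d\lambda}\frac1r-\frac1r\frac d{d\lambda'}\frac1{r'}\Big)\Big]. \tag{3.15}
$$

Each $\tau$ here accompanies a total derivative. For $n\neq0$, integration by parts replaces $\tau\dot f$ by $-\dot tf$ and $\tau\dot f'$ by $+\dot t'f'$. Appendix A shows that the term $n=0$ is obtained by making the same replacements in (3.15) and then letting $\omega\to0$.

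### 3.4 Finiteness and frequency dependence

Equation (3.11) needs no subtraction. To see this, consider the part of $G$ that is odd in $R$, which contains its singularity at coincident points.

This part is built from solutions of the radial equation with $\omega$-independent data at $\rho_\pm$. It is therefore entire in $\omega$, of exponential type $\int_{\rho_-}^{\rho_+}\sqrt H\,d\rho$, which is the light travel time between the two points. Its contribution to $\mathcal K$ is also entire, because the odd part of $\partial_sg$ is $O(\omega^2)$.

By the Paley–Wiener theorem, this contribution is supported at spacelike or null separation, like the singular field of Detweiler and Whiting [15]. On a timelike orbit that leaves only $\lambda=\lambda'$. There $G$ scales as the inverse square of the spacetime separation, and each of the four factors of $\mathbf Q$ supplies one power of it. The singular part of $\mathcal K$ thus scales with degree $+2$ and contributes nothing.

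The frequency dependence of the rest is also simple. The Frobenius expansion of the Whittaker function gives $f_\infty=\hat f+\mathfrak h(\omega)f_0$. Here $f_0$ and $\hat f=1-a\omega^2\rho\ln\rho+O(\rho^2\ln\rho)$ are real and entire in $\omega^2$, and

$$
\mathfrak h(\omega)=i\omega-a\omega^2\big[\ln(-2i\omega)+\psi(1-i\eta)+2\gamma-1\big], \tag{3.16}
$$

with $\psi$ the digamma function and $\gamma$ Euler's constant.

The part of $G$ built from $\hat f$ is supported at time differences up to the light-crossing time of the orbit. For slow motion it can be expanded in derivatives of $\delta(t-t')$. This gives local terms with at most one power of $\ln r$. All other frequency dependence is in the single factor $\mathfrak h$.

Now consider weak fields, where $v\equiv\beta/E$ is small. Then $a/A\sim v^2$, $\Omega A\sim v$ and $\eta\sim v^3$. The real part of $\mathfrak h$ is $-a\omega^2\ln|\omega|$ plus a function analytic in $\omega^2$. Each term of $\mathcal K$ also contains an even total number of factors $\delta\mathbf p$ and $\tau$. The asymptotic expansion of the precession therefore has the form

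$$
\Delta\phi=\frac mM\sum_{k\in\mathbb Z,\;k\ge0}v^{2k}\big[a_k(e)+b_k(e)\ln v\big] \tag{3.17}
$$

to all orders. In general relativity, by contrast, the first-order self-force contains half-integer orders from 5.5PN and squared logarithms from 7PN [16].

## 4 Precession in weak fields

### 4.1 Slow-motion expansion

We expand in $\omega^2\rho(\rho+a)$. This is small whenever light crosses the orbit in much less than a period, which does not require a weak field. By section 3.4 we need only the part of the kernel that is even in $R$. Appendix B gives

$$
rr'\,\mathcal W=\cos\omega s-a\omega^2\big(\Lambda+\tfrac12\ln P\big)\big(s-\tfrac16\omega^2s^3\big)+\dots, \tag{4.1}
$$

where

$$
\Lambda(\omega)=\ln(-2i\omega)+\psi(1-i\eta)+2\gamma-\frac i{a\omega}.
$$

The omitted terms are of order $a^2\omega^4s^2$ and $a\omega^6s^5$, times $\Lambda$ or a logarithm. We shall need four contributions to $S$, all evaluated in appendix B.

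**(I)** The term $\cos\omega s$, in the first term of (3.14), gives

$$
S_{\rm I}=S_{\rm kin}+\frac{\kappa^4\zeta^2}{Mm^2}\oint\frac{d\lambda}{r^4\dot t^3},\qquad S_{\rm kin}=-\frac{\beta^2T_r}{2M},\qquad \zeta=\frac{cE}\kappa-\frac13 . \tag{4.2}
$$

The second term is written here for small $v$; its exact form is (B.4).

**(II)** The term linear in $s$ gives, for any field strength,

$$
S_{\rm II}=G_N\kappa^2\oint d\lambda\Big[-\frac2{r^3\dot t}+\frac{4c}{r^4\dot t^2}\Big]-4G_NcE\,\mathcal T . \tag{4.3}
$$

The tail integral in this formula is

$$
\begin{gathered}
\mathcal T=\kappa^2\oint d\lambda\,\frac{\ln r}{r^4\dot t^3}+2\pi A^2\Omega^3\sum_{n\ge1}\Lambda(n\Omega)\,\mathcal J_n(\tilde e),\\
\mathcal J_n(e)=2n^2\Big[J_n'(ne)^2+\frac{1-e^2}{e^2}J_n(ne)^2\Big].
\end{gathered} \tag{4.4}
$$

**(III, IV)** The term cubic in $s$, and the second term of (3.14), give at leading order in a weak field

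$$
S_{\rm III}=\frac43G_N\kappa\,\mathcal T-\frac{2G_N\kappa^2}{3E^3}\oint d\lambda\,\frac{\mathbf p^2}{r^3},\qquad S_{\rm IV}=-\frac{4G_N\kappa^3}{3E^3}\oint\frac{d\lambda}{r^4}. \tag{4.5}
$$

Nothing else contributes to $\mathrm{Re}\,S$ through 3PN order. Relative to $S_{\rm kin}$, the real, $R$-even terms with $k$ powers of $\delta\mathbf p$ start at order $v^{2k}$. Moreover, a local term with $k$ such powers vanishes unless it carries at least $k$ time derivatives. This removes the leading parts of the terms with $k=2$ and $k=3$.

### 4.2 Precession through third post-Newtonian order

We add the four contributions, expand $\dot t=E+c/r$, and eliminate $\mathbf p^2$ using (2.4):

$$
\begin{aligned}
S=S_{\rm kin}&-\frac{2G_N\kappa^2}E\Big(1-\frac{v^2}3\Big)\oint\frac{d\lambda}{r^3}\\
&+\frac{2G_N\kappa^3}{E^3}\Big(3\zeta+\zeta^2d_1d_2-\frac13\Big)\oint\frac{d\lambda}{r^4}-4G_N\kappa\zeta\,\mathcal T .
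\end{aligned} \tag{4.6}
$$

To this accuracy $\zeta=1/d_1+1/d_2-1/3$ and $\mathrm{Re}\,\Lambda=\ln2\omega+\gamma$. The integrals are

$$
\oint\frac{d\lambda}{r^3}=\frac{2\pi\kappa}{L^3},\qquad \oint\frac{d\lambda}{r^4}=\frac{\pi\kappa^2(3-j^2)}{L^5}.
$$

The term $S_{\rm kin}$ does not depend on $L$. With $\sigma=E/m$, eq. (2.7) gives

$$
\begin{aligned}
\Delta\phi={}&-\frac{6\pi m}M\,\frac{(1-\sigma^2)^2}{\sigma(\sigma-\cos\phi_1)(\sigma-\cos\phi_2)}\\
&\times\Big\{\frac{1-\frac13v^2}{j^4}-v^2\Big(3\zeta+\zeta^2d_1d_2-\frac13\Big)\frac{5-j^2}{2j^6}-\frac23v^2\zeta\,\frac{\partial\mathcal E}{\partial j}+O(v^4\ln v)\Big\},
\end{aligned} \tag{4.7}
$$

where

$$
\mathcal E=\sum_{n\ge1}\mathcal J_n(e)\,\big[\ln(2nv)+\gamma\big]+\frac1{2\pi}\oint du\,\frac{\ln(1-e\cos u)}{(1-e\cos u)^3}.
$$

The precession thus starts at 2PN order and is retrograde.

For nearly circular orbits, $\mathcal J_1=1-e^2$ and $\mathcal J_2=4e^2$ up to $O(e^4)$. Then $\mathcal E=(1+3e^2)(\ln2v+\gamma)+(4\ln2-\frac74)e^2$, and the curly bracket becomes

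$$
1+v^2\Big[\frac13-2\zeta^2d_1d_2+\zeta\Big(4\ln v+4\gamma+\frac{28}3\ln2-\frac{25}3\Big)\Big]. \tag{4.8}
$$

### 4.3 Checks

We compare with three results that were not used in the derivation.

*Kinematics and 1PN order.* The term $S_{\rm kin}$ shifts the energy by $\beta^2/(2M)$. This is exactly the correction of order $m^2$ to $\sqrt{M^2+m^2+2ME}$. No dependence on $L$ survives at 1PN order, in agreement with [1].

*Two loops.* For $\phi_1=\phi_2=\phi$, the non-Keplerian part of the conservative phase at order $G_N^3$ is [2]

$$
-\frac{16G_N^3M^2m^2(\sigma-\cos\phi)^4}{b^2}\,\frac{\operatorname{arccosh}\sigma}{\sigma^2-1},
$$

where $b$ is the impact parameter. We evaluate the local $r^{-3}$ term of (4.6) on a straight line of speed $v_\infty$, for which $v^2=-v_\infty^2$. The result has the same first factor, multiplied by $(1+v_\infty^2/3)/(\sigma^2v_\infty)$. These are the first two terms in the expansion of the second factor.

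*Dipole radiation.* The leading imaginary part of (4.6) comes from the last term of $\Lambda$. It gives

$$
\Gamma=4G_N\,\zeta d_1d_2\,m^2A^2\Omega^3\sum_{n\ge1}\frac{\mathcal J_n(e)}n . \tag{4.9}
$$

Weighting each harmonic by its energy, the radiated power is $4G_N\zeta d_1d_2\langle F^2\rangle$, where $F$ is the Newtonian force.

This can be compared with Larmor's formula. The tree amplitude of [1] is proportional to

$$
(2\sigma^2-1)-2\sigma(\cos\phi_1+\cos\phi_2)+(1+2\cos\phi_1\cos\phi_2),
$$

where the three terms describe graviton, vector and scalar exchange. The squared differences of the vector and scalar charges per unit mass are therefore $4G_N(d_1+d_2)$ and $4G_N(1-\cos\phi_1\cos\phi_2)$. With the Larmor weights $\frac23$ and $\frac13$, they sum to $4G_N(d_1+d_2-\frac13d_1d_2)$, which equals $4G_N\zeta d_1d_2$.

The sum in (4.9) is $1+e^2+\dots$, so the widths lose their degeneracy even before the real energies do.

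### 4.4 General mass ratio

The 2PN result extends to all mass ratios by mass polynomiality [17]. Write the conservative scattering angle as $\sum_k\chi_k\,(G_Nm_Am_B/L)^k$, and define

$$
\nu=\frac{m_Am_B}{(m_A+m_B)^2},\qquad \sigma=\frac{E_{\rm tot}^2-m_A^2-m_B^2}{2m_Am_B}.
$$

The statement is that $[1+2\nu(\sigma-1)]^{(k-1)/2}\chi_k$ is a polynomial in $\nu$ of degree at most $(k-1)/2$. It rests on Lorentz invariance, exchange symmetry, and couplings polynomial in the masses. All three hold here at fixed $\phi_i$.

The 2PN Hamiltonian is local and stops at order $G_N^3$. It is therefore determined by $\chi_1,\chi_2,\chi_3$, and these are determined by their terms through first order in $\nu$.

Now take the Kepler system with radial action $N-L$, where

$$
N=\frac{2G_Nm_Am_B(\sigma-\cos\phi_1)(\sigma-\cos\phi_2)}{\sqrt{1-\sigma^2}} .
$$

Perturb it by the potential $2G_N\alpha^2/r^3$, with $\alpha=2G_Nm_Am_Bd_1d_2$. The perturbation changes $\chi_3$ by a term proportional to $\nu$, so this system has the required mass dependence. It also reproduces (4.6) at 2PN order. It is therefore the 2PN dynamics for every mass ratio, and

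$$
\Delta\phi_{\rm 2PN}=-96\pi\,\nu\,(1-\cos\phi_1)^3(1-\cos\phi_2)^3\Big(\frac{G_Nm_Am_B}L\Big)^4 . \tag{4.10}
$$

## 5 Strong-field limits

We now turn to two regimes that no finite order in $G_N$ can describe.

### 5.1 Deeply bound orbits

Take $\phi_1<\phi_2$ and let $N\to0$ at fixed eccentricity. Then $\epsilon_1\to0$ and the orbit shrinks far inside the gravitational radius, $A\ll a$. Meanwhile

$$
\beta\to m\sin\phi_1,\qquad c\to2G_NMm(\cos\phi_1-\cos\phi_2),\qquad \dot t\simeq c/r .
$$

The frequency $\Omega\to\beta/c$ stays finite, so the expansion of section 4.1 becomes an expansion in $A$.

We count powers using $\kappa\propto A$ and $d\lambda\,d\lambda'\propto A^2$. Up to logarithms, $S_{\rm I}-S_{\rm kin}$ is $O(A^2)$ by (B.4), and so are $\mathcal T$ and all terms of (4.1) beyond the linear one. The second and third terms of (3.14) could contribute at order $A$. At that order, however, they are local and carry too few time derivatives, so they vanish. The even part of the last term is $O(A^2)$.

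Only the square bracket in (4.3) remains:

$$
S-S_{\rm kin}=\frac{2G_N\kappa^2}c\oint\frac{d\lambda}{r^2}+O(A^2\ln A)=\frac{4\pi G_N\kappa^2}{cL}+O(A^2\ln A).
$$

The precession therefore has a finite limit,

$$
\lim_{N\to0}\Delta\phi=\frac{2\pi m}M\,\frac{\sin^2\phi_1}{(\cos\phi_1-\cos\phi_2)(1-e^2)} . \tag{5.1}
$$

This is positive, whereas (4.7) is negative for wide orbits. By continuity, for each eccentricity there is an energy at which the precession vanishes at this order in the mass ratio.

### 5.2 Nearly supersymmetric pairs

At $\phi_1=0$ the pair is quarter-BPS and feels no static force. Let $\phi_1\to0$ at fixed $\phi_2$ and fixed $A/a$, and define

$$
r_0=2G_NMd_2,\qquad y=\frac A{A+r_0}.
$$

In this limit $c=mr_0$ and $\epsilon_1=(m^2\phi_1^2-\beta^2)/(2m)$. The relation $A\beta^2=\kappa=c\,\epsilon_1$ then gives

$$
\frac{\beta^2}{m^2}=\phi_1^2\,\frac{1-y}{1+y},\qquad \Omega A=\frac{\beta y}m .
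$$

The motion is thus slow at every radius. Both $S_{\rm I}-S_{\rm kin}$ and $\mathrm{Re}\,S_{\rm II}$ are of order $\phi_1^3$. All other real terms carry an additional factor of $\kappa/(cE)$ or $\omega^2\rho(\rho+a)$, and so are of order $\phi_1^5$. For any eccentricity we obtain

$$
\begin{aligned}
\mathrm{Re}\,S-S_{\rm kin}={}&\frac{G_NA^2\beta^3}m\oint du\Big[-\frac2{r(r+r_0)}+\frac{4r_0}{r(r+r_0)^2}+\frac{2d_2r_0}{(r+r_0)^3}\Big]\\
&-4G_Nm^2r_0\,\mathrm{Re}\,\mathcal T .
\end{aligned} \tag{5.2}
$$

For nearly circular orbits we use $\oint du\,f(r)=2\pi[f(A)+\frac14e^2A^2f''(A)]$, together with $\tilde e=ye$ and $\Delta\phi=(2/N)\,\partial\,\mathrm{Re}\,S/\partial e^2$. The result is elementary:

$$
\Delta\phi=\frac{2\pi m}M\,\frac{\phi_1^2}{d_2}\,\frac{1-y}{1+y}\,\mathcal F(y), \tag{5.3}
$$

$$
\begin{aligned}
\mathcal F={}&(1-y)(1+y+y^2-6y^3)\\
&+(1-y)^2\Big[y+6y^2+y^3\big(6d_2-12\ln(\Omega A)-12\gamma-28\ln2\big)\Big].
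\end{aligned}
$$

Corrections are suppressed by $\phi_1^2$, up to logarithms.

This formula holds to all orders in $G_NM/A$. At $y\to0$ it gives $\mathcal F=1$, in agreement with (5.1). Near $y=1$ it begins as $\mathcal F=-3(1-y)$, and its first two terms reproduce the small-$\phi_1$ limit of (4.7) and (4.8).

## 6 Conclusion

We have reduced the first-order self-force problem for half-BPS black holes to the Coulomb problem, exactly in $G_N$. The mechanism is eq. (3.5). The wave operator of the supergravity fields, together with the response of the heavy body, is conjugate to the scalar wave operator. The precession and width of any bound orbit then follow from the single formula (3.11).

The Laplace–Runge–Lenz vector is not conserved at this order, even classically. The orbits precess from 2PN order on, and for unequal angles the precession reverses direction in the strong field. The Coulomb structure nevertheless survives in the propagator, and it restricts the entire post-Newtonian series to the form (3.17).

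Two cases remain open. We have not treated the third misalignment angle of [1], for which the probe carries Kaluza–Klein monopole charge and is not described by (2.2). Apart from (4.10), our results are also limited to first order in the mass ratio. It would be interesting to see whether the conjugation (3.5) simplifies the cubic vertex needed at the next order.

## A The static mode

The time-averaged source exerts no net force on the heavy black hole, since $\oint\dot{\mathbf p}\,d\lambda=0$. In the static sector that body stays at rest, and (3.8) holds with $\partial_tX=0$.

The remaining terms of (3.8) contain no $\tau$ and are continuous at $\omega=0$. The identity (3.9) holds for any source outside the dust, whether or not it is conserved. The static action is therefore the limit $\omega\to0$ of

$$
(3.10)+\int dt\,\Big[\tfrac12M(\partial_tX)^2-\tfrac12M\,U\tau C\Big],
$$

evaluated on the time-averaged source.

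For a function $f$ on the orbit, let $[f]$ denote $f/\dot t$ regarded as a function of $t$. At the origin, up to terms that vanish with $\omega$,

$$
U=\frac{2\kappa}M\Big[\frac1r\Big],\qquad M\partial_t\mathbf X=c\Big[\frac{\mathbf p}r\Big]-\tau[\dot{\mathbf p}],\qquad \tau C=\frac cM\Big(\Big[\frac{\dot t}r\Big]-\tau\Big[\frac d{d\lambda}\frac1r\Big]\Big).
$$

Adding these terms to (3.15) cancels all the poles and leaves

$$
\frac{c^2}{2M}\Big[\frac{\mathbf p}r\Big]^2-\frac{\kappa c}M\Big[\frac1r\Big]\Big[\frac{\dot t}r\Big].
$$

The replacement rule stated below (3.15) gives the same two terms, plus $-E^2[\mathbf p]^2/(2M)$. The static part of $[\mathbf p]$ vanishes because $\oint\mathbf p\,d\lambda=0$. This proves the rule.

## B Orbit integrals

### B.1 Expansion of the kernel

At order $a^0$ we have $f_0=\sin(\omega\rho)/\omega$ and $\hat f=\cos\omega\rho$. The radial equation gives the corrections linear in $a$:

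$$
\delta f_0=-\tfrac12a\omega^2\rho^2+\tfrac1{18}a\omega^4\rho^4+\dots,\qquad
\delta\hat f=-a\omega^2f_0\ln\rho-\tfrac1{18}a\omega^4\rho^3+\dots .
$$

Symmetrizing in $\rho_\pm$, the even part of $g$ is

$$
\begin{aligned}
g={}&\frac{\sin\omega s}{2\omega}+\big(\mathfrak h-\tfrac12a\omega^2\ln P\big)\Big(P-\frac{\omega^2P(s^2-2P)}6\Big)\\
&-\frac{a\omega^2}4(s^2-2P)+\frac{a\omega^4}{36}\big(s^4-5s^2P+13P^2\big)+\dots .
\end{aligned} \tag{B.1}
$$

Applying $2\partial_s$, with $\partial_sP=s/2$, gives (4.1).

### B.2 Contribution I

The two exponentials in $\cos\omega s$ contribute equally, so we may replace $\cos(\omega s)/(rr')$ by $\varphi\varphi'$, with $\varphi=e^{i\omega r}/r$. Since $\tau^2\nabla^2\varphi=\varphi$,

$$
\begin{aligned}
(c\,\delta\mathbf p+\kappa\tau\mathbf D)^2\varphi\varphi'={}&2(\kappa\tau\nabla\varphi+c\,\mathbf p\varphi)\cdot(\kappa\tau\nabla'\varphi'-c\,\mathbf p'\varphi')\\
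&+2\kappa c\tau\,(\varphi'\,\mathbf p\cdot\nabla\varphi-\varphi\,\mathbf p'\cdot\nabla'\varphi')+\big[2\kappa^2+c^2(\mathbf p^2+\mathbf p'^2)\big]\varphi\varphi' .
\end{aligned}
$$

We remove each $\tau$ by parts and sum over frequencies. This gives

$$
S_{\rm I}=\frac1{2M}\oint d\lambda\int d\lambda'\,\delta(t-r-t'-r')\Big[-\mathbf Y\cdot\mathbf Y'+\frac{\kappa^2-2\kappa cE-c^2\beta^2}{rr'}\Big], \tag{B.2}
$$

where

$$
\mathbf Y=(E-\dot r)\,\mathbf p+\frac{\kappa\,\mathbf n}r,\qquad \mathbf Y'=(E+\dot r')\,\mathbf p'-\frac{\kappa\,\mathbf n'}{r'} .
$$

Write $E=m\cos\vartheta$ and $\beta=m\sin\vartheta$, and shift the anomalies to $u_1=u-\vartheta$ and $u_2=u'+\vartheta$. Equation (2.6) gives $r\mathbf Y=m\beta A(-\sin u_1,\ j\cos u_1)$, and the same expression in $u_2$ for $r'\mathbf Y'$. It also gives

$$
\begin{gathered}
\beta\,(t-r-t'-r')=\ell(u_1)-\ell(u_2)-\xi,\\
\ell(u)=Bu-mAe\sin u,\qquad \xi=2(A\beta-B\vartheta).
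\end{gathered}
$$

Let $\ell_k=B-mAe\cos u_k$ be the derivative of $\ell$ at $u_k$. Multiplied by $rr'$, the bracket in (B.2) equals

$$
-\beta^2\Big[B(\ell_1+\ell_2)-\ell_1\ell_2-m^2A^2\big(1-\cos(u_1-u_2)\big)\Big]. \tag{B.3}
$$

Against $\delta(\ell(u_1)-\ell(u_2)-\xi)$, the terms $B\ell_1$, $B\ell_2$ and $\ell_1\ell_2$ each integrate to $2\pi B$. Hence, exactly,

$$
S_{\rm I}=S_{\rm kin}+\frac{\beta m^2A^2}{2M}\oint du_1\!\int du_2\;\delta\big(\ell(u_1)-\ell(u_2)-\xi\big)\big(1-\cos(u_1-u_2)\big). \tag{B.4}
$$

For small $v$ we have $\xi\simeq-2\beta\kappa\zeta/E^2$, and the double integral is $\frac12\xi^2\oint du/(r\dot t)^3$. This gives (4.2).

### B.3 Contribution II

The kernel is

$$
G_N\big[c^2\delta\mathbf p^2\partial_t^2+2\kappa c\,\partial_t\,\delta\mathbf p\cdot\mathbf D+\kappa^2\mathbf D^2\big]\big(\Lambda+\tfrac12\ln P\big)\Big(\frac1r+\frac1{r'}\Big).
$$

The part with $\ln P$ is local. At coincident points $\mathbf D$ becomes the ordinary gradient, and it acts on $2r^{-1}\ln r$. The three terms give, in order,

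$$
G_N\kappa^2\oint d\lambda\Big[\frac{4c^2\ln r}{r^5\dot t^3}+\frac{4c(1-\ln r)}{r^4\dot t^2}-\frac2{r^3\dot t}\Big]. \tag{B.5}
$$

In the part with $\Lambda$, the $\mathbf D^2$ term vanishes. For the middle term we use

$$
2\kappa\,\delta\mathbf p\cdot\mathbf D\Big(\frac1r+\frac1{r'}\Big)=(\partial_\lambda-\partial_{\lambda'})\,\delta\mathbf p^2
$$

and integrate by parts. The terms in $c^2$ cancel, leaving the kernel $2G_NcE\,\omega^2\Lambda\,\delta\mathbf p^2$.

On the ellipse, $\delta\mathbf p^2\,d\lambda\,d\lambda'=2A^2(1-\cos(u-u'))\,du\,du'$. Bessel's integral then gives

$$
\oint\!\!\oint d\lambda\,d\lambda'\,e^{-i\omega_n(t-t')}\delta\mathbf p^2=8\pi^2A^2\Big[J_n^2-\tfrac12J_{n-1}^2-\tfrac12J_{n+1}^2\Big]=-\frac{4\pi^2A^2}{n^2}\,\mathcal J_n(\tilde e),
$$

where the Bessel functions have argument $n\tilde e$. Adding (B.5), we obtain (4.3).

### B.4 Contributions III and IV

Here we may set $\dot t=E$. The kernel for contribution III is

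$$
\tfrac16G_N\kappa^2\,\partial_t^2\,\mathbf D^2\Big[\big(\Lambda+\tfrac12\ln P\big)\frac{s^3}{rr'}\Big].
$$

For the part with $\Lambda$ we use

$$
\mathbf D^2\frac{s^3}{rr'}=\frac{12}r+\frac{12}{r'}+\frac4\kappa\,(\mathbf x\cdot\dot{\mathbf p}'+\mathbf x'\cdot\dot{\mathbf p}).
$$

The first two terms are constant at one of the two points and drop out at nonzero frequency. The rest gives the kernel $4G_N\kappa\Lambda\,\dot{\mathbf p}\cdot\dot{\mathbf p}'/(3E^2)$. The harmonics $\pm n$ contribute $\kappa^2\mathcal J_n(e)/A^4$ to the mean of $\dot{\mathbf p}^2$. This yields $\frac43G_N\kappa$ times the second term of $\mathcal T$.

For the local part, let $\Psi=s^3\ln P/(2rr')$. It contributes

$$
-\frac{G_N\kappa^2}{6E^3}\oint d\lambda\;p^ip^j\,\nabla^2\big(\partial_i\partial'_j\Psi\big)_{\mathbf x'=\mathbf x}.
$$

Using $P=\frac12rr'(1+\mathbf n\cdot\mathbf n')$, we find

$$
\big(\partial_i\partial_j'\Psi\big)_{\mathbf x'=\mathbf x}=\frac{2\delta_{ij}+(2-4\ln r)\,n_in_j}r .
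$$

The integrand is then $r^{-3}[4\mathbf p^2-8\dot r^2-8(\mathbf p^2-3\dot r^2)\ln r]$. Adding the total derivative of $8\dot r\,r^{-2}\ln r$ turns it into $4\mathbf p^2r^{-3}-8\kappa r^{-4}\ln r$. This completes $S_{\rm III}$.

Finally, at coincident points $g=\sin(2\omega r)/(2\omega)$ at order $a^0$. By (3.13), the term of order $\omega^2$ in $\mathcal W_{ij}$ is $\frac23\delta_{ij}\partial_t^2$. Under the double integral, $\delta\mathbf p^2\,\partial_t^2\delta(t-t')$ gives $2\oint d\lambda\,\dot{\mathbf p}^2/E^3$. The second term of (3.14) therefore contributes

$$
G_N\kappa\Big(\frac43-2\Big)\frac{2\kappa^2}{E^3}\oint\frac{d\lambda}{r^4}=S_{\rm IV}.
$$
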